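\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\oW}{\overline W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tp}{\mathsf T}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
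\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rc}{rc}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\parhead}[1]{\par\addvspace{0.5\baselineskip}\noindent\textbf{#1}\enspace\ignorespaces}

\begin{document}

\title[An influence inequality for random subspaces]{An influence inequality for random subspaces and the width of nonconvex phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_m$ be a matrix with $m$ independent standard Gaussian rows, and let $M$ be the first $m$ at which $G_m^\tp G_m$ has a given increasing property. The basic example is that $\ker G_m$ misses a given cone. If the cone is convex, then $M$ agrees, up to an error of one, with the conic intrinsic-volume random variable, and Kabluchko has shown that its variance is governed by one vector, the mean Gaussian projection onto the cone.

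We prove that a single direction is responsible for every wide transition, without any convexity. If $m_0$ is the median of $M$, and $\mu$ is the largest absolute covariance of $M$ with the standardized variable $|G_{m_0}e|^2$ over unit vectors $e$, then
\[
 \mu^2\le\Var(M)\le\frac{Km_0}{\log\bigl(2+m_0/(1+\mu^2)\bigr)}
\]
with a universal constant $K$. The logarithm is optimal. This follows from an analogue of the Kahn--Kalai--Linial theorem for random real subspaces. In particular, every property of subspaces with an irreducible symmetry group has a transition of width $O(\sqrt{m_0/\log m_0})$. Examples are uniform sparse recovery and neighborliness of Gaussian polytopes.

The main tool is a decomposition of multilinear forms in Gaussian matrices. It also yields a version of Talagrand's $L^1$--$L^2$ inequality for functions of a Gaussian matrix that are Lipschitz in the operator norm.
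\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Increasing properties and their thresholds}

Let $\xi_1,\xi_2,\ldots$ be independent standard Gaussian vectors in $\R^d$. Let $G_m$ be the matrix with rows $\xi_1,\ldots,\xi_m$, and put
\[
 W_m=G_m^\tp G_m=\sum_{j=1}^m\xi_j\xi_j^\tp .
\]
We write $W\preceq W'$ if $W'-W$ is positive semidefinite. The letters $K$ and $c$ denote positive universal constants, which may change from line to line.

\begin{definition}
An \emph{increasing property} is a nonempty Borel set $\cP$ of positive semidefinite $d\times d$ matrices, not containing $0$, such that $W\in\cP$ and $W\preceq W'$ imply $W'\in\cP$. Its \emph{threshold} is $M=\min\{m:W_m\in\cP\}$.
\end{definition}

The threshold is almost surely finite because $W_m/m\to I$. We use the notation
\[
 f_m=\ind\{W_m\in\cP\},\qquad p_m=\E f_m=\PP\{M\le m\},\qquad m_0=\min\{m:p_m\ge1/2\}.
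\]

For $m\le d$, the range $E_m$ of $W_m$ is a uniformly distributed $m$-dimensional subspace. Hence every nontrivial Borel family of subspaces that is closed under enlargement defines an increasing property. We call these \emph{subspace properties}. The most important ones come from closed cones $C\subseteq\R^d$, convex or not:
\begin{equation}\label{eq:cone}
 \cP_C=\{W:\ker W\cap C=\{0\}\}.
\end{equation}
In a linear inverse problem, $C$ is the set of error vectors that would defeat the decoder, and $M$ is the number of measurements needed for recovery.

\subsection{The convex case}

Let $C$ be a closed convex cone that is not a subspace, and let $V_C$ be the random variable whose distribution is the sequence of conic intrinsic volumes of $C$. For the property \eqref{eq:cone}, the Crofton formula and the interlacing inequalities in \cite[Section~5]{ALMT} give
\[
 \PP\{V_C>m\}\le\PP\{M>m\}\le\PP\{V_C\ge m\}.
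\]
Thus $M$ and $V_C$ can be coupled so that $V_C\le M\le V_C+1$.

Amelunxen, Lotz, McCoy and Tropp \cite{ALMT} proved that the width of this transition is $O(\sqrt{m_0})$; see also \cite{MT}. Goldstein, Nourdin and Peccati \cite{GNP} obtained a central limit theorem. Kabluchko \cite{K1} showed that the central limit theorem holds precisely when the variance diverges, and he identified the source of the variance. If $\Pi_C$ is the metric projection onto $C$, then
\begin{equation}\label{eq:Kab}
 \tfrac43|\E\Pi_C(\xi_1)|^2\le\Var(V_C)\le2|\E\Pi_C(\xi_1)|^2 ,
\end{equation}
where the upper bound is from \cite{GNP}. So a convex transition is wide exactly when the cone has a strongly distinguished direction. The widest transitions belong to circular cones \cite{K2}.

These results rest on the Steiner formula and on the metric projection, both of which need convexity. They do not apply to nonconvex decoders. Nor do they apply to the \emph{strong} transitions of Donoho and Tanner \cite{DT}, in which all sparse vectors must be recovered simultaneously and $C$ is a union of many convex cones; see the discussion in \cite[Section~10]{ALMT}. We ask which part of \eqref{eq:Kab} is a general feature of phase transitions.

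\subsection{The influence inequality and the variance of the threshold}

For $m\ge1$, define the \emph{influence matrix} and its operator norm by
\begin{equation}\label{eq:influence}
 N_m=\E\left[f_m\,\frac{W_m-mI}{\sqrt m}\right],\qquad \kappa_m=\norm{N_m}_\op .
\end{equation}
For a unit vector $e$, the number $\ip e{N_me}$ is the covariance of $f_m$ and $|G_me|^2/\sqrt m$. For a subspace property and $m\le d$, we have $N_m=dm^{-1/2}\Cov(f_m,P_{E_m})$, where $P_E$ is the orthogonal projection onto $E$. In this case $\kappa_m$ measures how much the property depends on the angle between the subspace and one fixed vector.

\begin{theorem}[Influence inequality]\label{thm:KKL}
For every increasing property and every $m\ge1$,
\begin{equation}\label{eq:KKL}
 p_m-p_{m-1}\ge\frac{c}{\sqrt m}\,p_m(1-p_m)\sqrt{\log\Bigl(2+\frac1{\kappa_m+1/m}\Bigr)} .
\end{equation}
\end{theorem}

The baseline rate $1/\sqrt m$ is the easy part of \eqref{eq:KKL}; see Proposition~\ref{prop:tail}. The content of the theorem is the logarithmic gain. To express it in terms of the variance, put
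\begin{equation}\label{eq:mu}
 \mu=\max_{|e|=1}\left|\Cov\left(M,\frac{|G_{m_0}e|^2-m_0}{\sqrt{2m_0}}\right)\right| .
\end{equation}

\begin{theorem}[Variance of the threshold]\label{thm:var}
For every increasing property,
\begin{equation}\label{eq:var}
 \mu^2\le\Var(M)\le\frac{Km_0}{\log\bigl(2+m_0/(1+\mu^2)\bigr)} .
\end{equation}
\end{theorem}

This gives a necessary and sufficient condition for a transition to be narrower than the largest possible width.

\begin{corollary}
Consider a sequence of increasing properties, in arbitrary dimensions, with $m_0\to\infty$. Then
\[
 \Var(M)=o(m_0)\quad\Longleftrightarrow\quad\mu^2=o(m_0).
\]
\end{corollary}

Our results concern only the width of a transition. They do not locate $m_0$ or identify a limit law, and the proofs use the rotational invariance of Gaussian rows.

\subsection{Symmetric properties}

Symmetry prevents any one direction from being distinguished.

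\begin{corollary}[Symmetric properties]\label{cor:sym}
Suppose that $\cP$ is invariant under conjugation by a subgroup of $O(d)$ whose nonzero invariant subspaces all have dimension at least $r$. Then $\mu^2\le Km_0/r$ and
\[
 \Var(M)\le\frac{Km_0}{\log(2+\min\{m_0,r\})}.
\]
In particular, every subspace property invariant under an irreducible group satisfies $\Var(M)\le Km_0/\log(2+m_0)$.
\end{corollary}

\begin{example}[Uniform sparse recovery]
Let $0<p\le1$ and $k\ge1$. Minimization of $\sum_i|x_i|^p$ recovers every $k$-sparse vector from its image under $G_m$ if and only if $\ker G_m$ misses the cone
\[
 C=\Bigl\{x:\sum_{i\in S}|x_i|^p\ge\sum_{i\notin S}|x_i|^p\text{ for some }S\text{ with }|S|\le k\Bigr\};
\]
see \cite[Chapter~4]{FR}. This cone is invariant under signed permutations, which act irreducibly. Hence the number of measurements needed has variance at most $Km_0/\log(2+m_0)$, uniformly in $d$, $k$ and $p$. By contrast, $\ell_1$ recovery of one fixed vector of proportional sparsity has a window of order $\sqrt{m_0}$; compare \cite{GNP}. In this regime, the strong transition is therefore narrower than the weak one by an unbounded factor.
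\end{example}

\begin{example}[Neighborliness]
The columns of $G_m$ are $d$ independent Gaussian points in $\R^m$. By Gale's criterion, they are the vertices of a $k$-neighborly polytope if and only if no nonzero vector in $\ker G_m\cap\ind^\perp$ has at most $k$ positive coordinates. The symmetric group acts irreducibly on $\ind^\perp$. So the first dimension in which the polytope is $k$-neighborly also has variance at most $Km_0/\log(2+m_0)$.
\end{example}

For convex cones, \eqref{eq:Kab} involves no logarithm. In general the logarithm is the correct order.

\begin{proposition}[Optimality]\label{prop:sharp}
For all sufficiently large even $d$ and all integers $2\le r\le d/2$, there is a subspace property that satisfies the assumption of Corollary~\ref{cor:sym} and has $d/2\le m_0\le d$ and $\Var(M)\ge cd/\log r$.
\end{proposition}

\subsection{A Talagrand inequality for Gaussian matrices}

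Let $\norm\cdot_p$ denote the Schatten norm, that is, the $\ell_p$ norm of the singular values. The method behind Theorem~\ref{thm:KKL} also gives the following result, which requires neither monotonicity nor convexity.

\begin{theorem}[Matrix Talagrand inequality]\label{thm:Tal}
Let $X$ be a standard Gaussian $d_1\times d_2$ matrix. Let $F$ be a Lipschitz function with $\norm{\nabla F}_{4/3}\le1$ almost everywhere, and put
\[
 \kappa=\max\bigl\{\norm{\E[\nabla F\,\nabla F^\tp]}_\op,\ \norm{\E[\nabla F^\tp\nabla F]}_\op\bigr\},
\]
where the gradients are evaluated at $X$. Then $\Var F(X)\le K/\log(2+1/\kappa)$.
\end{theorem}

The assumption holds if $F$ is $1$-Lipschitz in the operator norm. An example is $F(X)=\min_{x\in S}\max_{y\in S'}\ip y{Xx}$ for arbitrary compact sets $S,S'$ of unit vectors. If each set is invariant under an irreducible group, then $\kappa\le1/\min\{d_1,d_2\}$. For square matrices, the function $\max_iX_{ii}$ shows that the bound is optimal. The function $d_1^{-1/2}\tr X$ shows that the exponent $4/3$ cannot be replaced by $2$.

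\subsection{Earlier work and the idea of the proof}

Theorem~\ref{thm:KKL} and Corollary~\ref{cor:sym} are modeled on the theorems of Kahn, Kalai and Linial \cite{KKL}, Talagrand \cite{Tal}, and Friedgut and Kalai \cite{FK} for product measures. The square root of the logarithm appears as in the Gaussian influence inequality of Keller, Mossel and Sen \cite{KMS} and in the Eldan--Gross inequality \cite{EG}. For Gaussian forms of Talagrand's inequality and for superconcentration, see \cite{CL,Cha}. These results compare $L^1$ and $L^2$ norms of partial derivatives in a fixed basis. A property of subspaces has no preferred basis, and the partial derivatives in Theorem~\ref{thm:Tal} may have comparable $L^1$ and $L^2$ norms. We know of no earlier influence inequality of the form \eqref{eq:KKL}.

As in \cite{BKS}, we bound the chaos components of low order. The following picture, which is not used in the proofs, explains why this is possible. Think of a polynomial in a matrix $X$ as a graph whose edges are copies of $X$ and whose vertices are contractions of indices. The gradient with respect to an edge has low rank when that edge is a bridge. A Schatten bound on the gradient therefore forces the graph to be a forest. A forest has a leaf, and a leaf is an index contracted with a fixed vector. This vector is the influential direction.

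Theorem~\ref{thm:leaf} makes this precise for arbitrary multilinear forms, with a constant that is only exponential in the degree. It was suggested by the existence of pendant pairs for symmetric submodular functions \cite{Que}. Its proof uses a factorization norm of the type studied by Junge and Parcet \cite{JP}, and it adapts the Hardy-space argument of Lust-Piquard and Pisier \cite{LP}. For the components of high order we use the rotation argument of Kindler, Kirshner and O'Donnell \cite{KKO}.

\subsection{Organization of the paper}

Section~\ref{sec:tools} collects classical matrix inequalities. Section~\ref{sec:forms} proves the decomposition theorem and Theorem~\ref{thm:Tal}. Section~\ref{sec:chaos} analyzes the Wiener-chaos expansion of an increasing property. The remaining results are proved in Section~\ref{sec:proofs}.

\section{Matrix inequalities}\label{sec:tools}

We write $\ip AB=\tr(A^\tp B)$, also for complex matrices. For a random matrix $Y$ and $p\in\{2,4\}$, put $\norm Y_{L^p}=(\E\norm Y_p^p)^{1/p}$. Integrals over the unit circle $\TT$ refer to normalized arc length.

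For a finite family $V=(V_k)$ of matrices of the same size, let
\[
 \row(V)=\Bigl\lVert\sum_kV_kV_k^*\Bigr\rVert_2^{1/2},\qquad
 \col(V)=\Bigl\lVert\sum_kV_k^*V_k\Bigr\rVert_2^{1/2},\qquad
 \rc(V)=\max\{\row(V),\col(V)\}.
\]
The first two quantities are the Schatten $4$-norms of the block row and the block column formed by the $V_k$. They do not change when the $V_k$ are multiplied by scalars of modulus one. By the triangle inequality, $\rc(V)^2\le\sum_k\norm{V_k}_4^2$.

\begin{lemma}[Fourth moments]\label{lem:four}
If the $\zeta_k$ are independent random signs, or independent real standard Gaussian variables, then
\[
 \rc(V)^4\le\E\Bigl\lVert\sum_k\zeta_kV_k\Bigr\rVert_4^4\le3\rc(V)^4 .
\]
\end{lemma}

\begin{proof}
The lower bound is Jensen's inequality. In the Gaussian case, Wick's formula gives the value
\[
 \row(V)^4+\col(V)^4+\sum_{k,l}\tr(V_kV_l^*V_kV_l^*).
\]
The last sum is at most $\sum_{k,l}\norm{V_kV_l^*}_2^2=\col(V)^4$. For signs, the value is smaller by $2\sum_k\norm{V_k}_4^4$.
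\end{proof}

We use four classical theorems. Their constants do not depend on the size of the matrices. For the first three, see also \cite{HNVW}.

\parhead{(A) Triangular truncation \cite{GK}.}
For any real numbers $x_a,y_b$, the map $(B_{ab})\mapsto(\ind\{x_a\ge y_b\}B_{ab})$ has norm at most $K$ for the Schatten $4$-norm.

\parhead{(B) Littlewood--Paley inequality \cite{Bou}.}
Let $\Delta_k$ be the Fourier projection onto an interval of integers contained in $[4^k/2,4^k]$. For every function $V$ on $\TT$ whose values are random matrices, and for all signs $\eps_k$,
\[
 \int_\TT\Bigl\lVert\sum_k\eps_k\Delta_kV\Bigr\rVert_{L^4}^4\le K\int_\TT\norm V_{L^4}^4 .
\]
This is Bourgain's multiplier theorem for the UMD space $L^4(S_4)$.

\parhead{(C) Pisier's $K$-convexity theorem \cite{Pis}.}
Suppose that a Banach space satisfies
\begin{equation}\label{eq:type}
 \Bigl(\E\Bigl\lVert\sum_i\eps_iY_i\Bigr\rVert^2\Bigr)^{1/2}\le2\Bigl(\sum_i\norm{Y_i}^{4/3}\Bigr)^{3/4}
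\end{equation}
for all finite families, where the $\eps_i$ are independent random signs. Then the Rademacher projection $B\mapsto\sum_k\eps_k\E[\eps_kB]$ has norm at most $K$ on square-integrable functions of $\eps$ with values in this space. The constant is uniform because a type inequality passes to $\ell_2$-sums of such spaces.

\parhead{(D) Outer factorization \cite{WM}.}
If a measurable positive definite matrix function on $\TT$ is bounded and has a bounded inverse, then it equals $\psi\psi^*$, where $\psi$ and $\psi^{-1}$ are boundary values of bounded analytic matrix functions in the disc.

\section{Multilinear forms in Gaussian matrices}\label{sec:forms}

\subsection{A factorization norm}

For a random complex $d\times d$ matrix $Y$ with $\norm Y_{L^4}<\infty$, define
\begin{equation}\label{eq:star}
 \norm Y_*=\inf\bigl\{\norm\Phi_4\norm V_{L^4}:Y=\Phi V\bigr\}.
\end{equation}
Here $V:\mathbb C^d\to\cH$ is a random operator, $\Phi:\cH\to\mathbb C^d$ is \emph{deterministic}, and $\cH$ is any Hilbert space.

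\begin{lemma}\label{lem:norm}
The infimum in \eqref{eq:star} may be restricted to $\Phi=\phi$ and $V=\phi^{-1}Y$, where $\phi$ is a positive definite $d\times d$ matrix. The functional $\norm\cdot_*$ is a norm, it dominates $\norm\cdot_{L^2}$, and it satisfies \eqref{eq:type}.
\end{lemma}

\begin{proof}
For the first claim, take $\phi=(\Phi\Phi^*+tI)^{1/2}$ with $t\downarrow0$, and note that $\phi^{-1}\Phi$ is a contraction. H\"older's inequality gives $\norm Y_{L^2}\le\norm Y_*$. For the triangle inequality, normalize two factorizations so that $\norm{\Phi_i}_4=\norm{V_i}_{L^4}$, and multiply the block row $(\Phi_1\ \Phi_2)$ by the block column formed by $V_1$ and $V_2$.

Now let $y_i>\norm{Y_i}_*$. Write $Y_i=\phi_iV_i$ with $\phi_i$ positive definite, $\norm{\phi_i}_4=y_i^{1/3}$ and $\norm{V_i}_{L^4}\le y_i^{2/3}$. Put $\phi=(\sum_i\phi_i^4)^{1/4}$. Since the square root is operator monotone, $\phi_i^2\preceq\phi^2$, so $\phi^{-1}\phi_i$ is a contraction. By Lemma~\ref{lem:four} and Minkowski's inequality,
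\[
 \E_\eps\Bigl\lVert\sum_i\eps_iY_i\Bigr\rVert_*^4
 \le\norm\phi_4^4\,\E_\eps\Bigl\lVert\sum_i\eps_i\phi^{-1}\phi_iV_i\Bigr\rVert_{L^4}^4
 \le3\Bigl(\sum_iy_i^{4/3}\Bigr)^3 .\qedhere
\]
\end{proof}

\subsection{The decomposition theorem}

A \emph{$q$-form} is a complex-valued function $A(X_1,\ldots,X_q)$ of $q$ real $d\times d$ matrices that is linear in each argument. Unless stated otherwise, the arguments are independent standard Gaussian matrices. Then $\norm A=(\E|A|^2)^{1/2}$ is the Euclidean norm of the array of coefficients.

For every $s$ we have $A=\ip{X_s}{\nabla_sA}$, where the matrix $\nabla_sA$ is multilinear in the other arguments. To the argument $s$ we attach two \emph{legs}, $(s,\mathrm L)$ and $(s,\mathrm R)$, which stand for its row and column index. We put
\[
 \nabla_{(s,\mathrm L)}A=\nabla_sA,\qquad\nabla_{(s,\mathrm R)}A=(\nabla_sA)^\tp,\qquad\norm A_\ell=\norm{\nabla_\ell A}_* .
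\]

\begin{theorem}[Decomposition along legs]\label{thm:leaf}
There are positive numbers $b_{q,\ell}$, independent of $d$ and satisfying $\sum_\ell b_{q,\ell}\le K^q$, such that every $q$-form $A$ is a sum of $q$-forms
\[
 A=\sum_\ell A^\ell,\qquad\norm{A^\ell}_\ell\le b_{q,\ell}\norm A .
\]
\end{theorem}

The next lemma is the induction step. In it, $\eps$ is a $d\times d$ matrix of independent random signs, and $B(\cdot,\eps)$ is the $(q-1)$-form obtained by fixing the last argument of $B$.

\begin{lemma}\label{lem:step}
Let $\ell$ be a leg of an argument $s<q$, and let $B$ be a $q$-form with $\E_\eps\norm{B(\cdot,\eps)}_\ell^2\le1$. Then $B=B'+B^{\mathrm L}+B^{\mathrm R}$ with $q$-forms satisfying
\[
 \norm{B'}_\ell+\norm{B^{\mathrm L}}_{(q,\mathrm L)}+\norm{B^{\mathrm R}}_{(q,\mathrm R)}\le K .
\]
\end{lemma}

\begin{proof}
After transposing the argument $s$ if necessary, we may assume that $\ell=(s,\mathrm L)$. List the entries of $X_q$ as $g_1,\ldots,g_{d^2}$, and let $Z$ denote the arguments other than $X_s$ and $X_q$. Then $\nabla_sB=\sum_kg_kY_k$, where the matrices $Y_k$ are multilinear in $Z$.

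\parhead{Step 1: Analytic factorization.}
Put $n_k=4^k$. By Kahane's contraction principle, $\E_\eps\norm{\sum_k\eps_kz^{n_k}Y_k}_*^2\le4$ for each $z\in\TT$. We can therefore fix signs $\eps_k$ such that
\[
 P(z)=\sum_k\eps_kz^{n_k}Y_k\qquad\text{satisfies}\qquad\int_\TT\norm P_*^2\le4 .
\]
Choose deterministic positive definite matrices $\phi(z)$ such that $\norm{\phi(z)}_4^2$ and $\norm{\phi(z)^{-1}P(z)}_{L^4}^2$ are both less than $\norm{P(z)}_*+1$. By continuity and compactness, $\phi$ can be taken piecewise constant. Write $\phi^2=\psi\psi^*$ as in (D), and put $V=\psi^{-1}P$. Then $\psi$ and $V$ are analytic, $V$ is multilinear in $Z$, and $\phi^{-1}\psi$ is unitary. Hence
\[
 \int_\TT\norm\psi_4^4\le9,\qquad\int_\TT\norm V_{L^4}^4\le9 .
\]

Comparing Fourier coefficients in $P=\psi V$ gives $\eps_kY_k=\sum_{j=0}^{n_k}\hat\psi(j)\hat V(n_k-j)$. Define
\[
 V_k=\eps_kz^{-n_k}\sum_{n_k/2<j\le n_k}\hat V(j)z^j,\qquad
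 \psi_k=\eps_kz^{-n_k}\sum_{n_k/2\le j\le n_k}\hat\psi(j)z^j .
\]
Then
\begin{equation}\label{eq:split}
 Y_k=\int_\TT\psi V_k+\int_\TT\psi_kV .
\end{equation}
By (B) and the lower bound in Lemma~\ref{lem:four},
\begin{equation}\label{eq:LP}
 \int_\TT\E\rc\bigl((V_k)\bigr)^4\le K,\qquad\int_\TT\rc\bigl((\psi_k)\bigr)^4\le K .
\end{equation}
Let $B=B'+B''$ be the decomposition into $q$-forms that corresponds to the two terms in \eqref{eq:split}.

\parhead{Step 2: The first term.}
Let $\cH=L^2(\TT;\mathbb C^d)$. A matrix function $u$ on $\TT$ defines an operator $h\mapsto\int uh$ from $\cH$ to $\mathbb C^d$, and an operator $v\mapsto u(\cdot)v$ from $\mathbb C^d$ to $\cH$. The fourth powers of their Schatten $4$-norms are $\norm{\int uu^*}_2^2$ and $\norm{\int u^*u}_2^2$. Both are at most $\int\norm u_4^4$.

Thus $\nabla_sB'=\int\psi\sum_kg_kV_k$ is a factorization through $\cH$ whose left factor is deterministic. Lemma~\ref{lem:four} and \eqref{eq:LP} give $\norm{B'}_\ell\le K$.

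In the same way, $\nabla_sB''=\sum_kg_k\Phi_kU$, where $\Phi_kh=\int\psi_kh$ is deterministic and $Uv=V(\cdot)v$ depends only on $Z$. Put $\Omega=\sum_k\Phi_k^*\Phi_k$. Applying both bounds of Lemma~\ref{lem:four} and then \eqref{eq:LP}, we obtain
\begin{equation}\label{eq:Omega}
 \norm U_{L^4}\le K,\qquad
 \norm\Omega_2^2\le\E_\zeta\Bigl\lVert\sum_k\zeta_k\Phi_k\Bigr\rVert_4^4\le\int_\TT\E_\zeta\Bigl\lVert\sum_k\zeta_k\psi_k\Bigr\rVert_4^4\le K .
\end{equation}
We may assume that $\Omega\ne0$. Replacing $\cH$ by the range of $\Omega$, and $U$ by its projection onto this range, we may also assume that $\cH$ has finite dimension and that $\Omega$ is invertible.

\parhead{Step 3: Differentiating the second term in the last argument.}
Write the index $k$ as a pair $(a,b)$. For $h\in\cH$ and $i\le d$, let $F_i(h)$ be the $d\times d$ matrix with entries $(\Phi_{ab}h)_i$. Then
\[
 Q:=\nabla_qB''=\sum_{i,j}(X_s)_{ij}F_{ij},\qquad F_{ij}=F_i(Ue_j).
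\]
The formulas
\[
 \mathcal R(hh^*)=\sum_iF_i(h)F_i(h)^*,\qquad\mathcal C(hh^*)=\sum_iF_i(h)^*F_i(h)
\]
define positivity-preserving real-linear maps on the Hermitian operators on $\cH$. They satisfy $\tr\mathcal R(H)=\tr\mathcal C(H)=\tr(\Omega H)$. Put $\alpha=\mathcal R(\Omega)$ and $\beta=\mathcal C(\Omega)$, so that
\begin{equation}\label{eq:alpha}
 \tr\alpha=\tr\beta=\norm\Omega_2^2\le K .
\end{equation}
Since $\Omega$ is invertible, the ranges of $F_i(h)$ and $F_i(h)^*$ lie in the ranges of $\alpha$ and $\beta$, respectively. Negative powers of $\alpha$ and $\beta$ are taken on these ranges.

We claim that $\Gamma(H)=\alpha^{-1/4}\mathcal R(H)\alpha^{-1/4}$ is a contraction for $\norm\cdot_2$. This is a form of the data-processing inequality \cite{Bei}, and the proof is short. We have $\Gamma(\Omega)=\alpha^{1/2}$, and the trace identity gives $\Gamma^*(\alpha^{1/2})=\Omega$. So the positivity-preserving map $\Gamma^*\Gamma$ fixes $\Omega$, and all its powers preserve the order interval $[-\Omega,\Omega]$. Its spectral radius is therefore at most one. Since it is self-adjoint, the claim follows. The same argument applies to $\mathcal C$ and $\beta$. Taking $H=UU^*$, we obtain
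\begin{equation}\label{eq:rowcol}
 \row\bigl((\alpha^{-1/4}F_{ij})\bigr)\le\norm U_4,\qquad\col\bigl((F_{ij}\beta^{-1/4})\bigr)\le\norm U_4 .
\end{equation}

Express matrices in an eigenbasis of $\alpha$ on the left and an eigenbasis of $\beta$ on the right, with eigenvalues $\alpha_a$ and $\beta_b$. Let $\Theta$ be the map that keeps the entries with $\alpha_a\ge\beta_b$ and erases the others. Define
\[
 B^{\mathrm L}=\ip{X_q}{\Theta Q},\qquad B^{\mathrm R}=\ip{X_q}{Q-\Theta Q}.
\]
Applying (A) to the block row in \eqref{eq:rowcol} gives $\row((\alpha^{-1/4}\Theta F_{ij}))\le K\norm U_4$. Moreover, $\alpha^{-1/4}\Theta F_{ij}$ is obtained from $F_{ij}\beta^{-1/4}$ by multiplying its entries by
\[
 (\beta_b/\alpha_a)^{1/4}\ind\{\beta_b\le\alpha_a\}
 =\int_0^1\bigl(\ind\{\alpha_a\ge\beta_b\}-\ind\{t^4\alpha_a\ge\beta_b\}\bigr)\,dt .
\]
Applying (A) to the block column gives $\col((\alpha^{-1/4}\Theta F_{ij}))\le K\norm U_4$. Now use Lemma~\ref{lem:four} for the entries of $X_s$, conditionally on $Z$. Together with \eqref{eq:Omega} and \eqref{eq:alpha}, this yields
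\[
 \norm{B^{\mathrm L}}_{(q,\mathrm L)}\le\norm{\alpha^{1/4}}_4\norm{\alpha^{-1/4}\Theta Q}_{L^4}\le K .
\]
Interchanging rows and columns gives $\norm{(Q-\Theta Q)\beta^{-1/4}}_{L^4}\le K$, and hence $\norm{B^{\mathrm R}}_{(q,\mathrm R)}\le K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leaf}]
For $q=1$ the gradient $Y$ is deterministic, and the singular value decomposition gives $\norm Y_*\le\norm Y_2=\norm A$.

Let $q\ge2$ and $\norm A=1$. For each sign matrix $\eps$, the induction hypothesis gives
\[
 A(\cdot,\eps)=\sum_\ell B_\eps^\ell,\qquad\norm{B^\ell_\eps}_\ell\le b_{q-1,\ell}\norm{A(\cdot,\eps)} .
\]
Note that $\E_\eps\norm{A(\cdot,\eps)}^2=1$. Apply the Rademacher projection to each function $\eps\mapsto B_\eps^\ell$. The results are linear in $\eps$, so they extend to $q$-forms $B^\ell$, and these sum to $A$. By Lemma~\ref{lem:norm} and (C),
\[
 \bigl(\E_\eps\norm{B^\ell(\cdot,\eps)}_\ell^2\bigr)^{1/2}\le Kb_{q-1,\ell}.
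\]
Now apply Lemma~\ref{lem:step} to each $B^\ell$ and collect the terms belonging to the same leg. We may take $b_{q,\ell}=Kb_{q-1,\ell}$ for the old legs and $b_{q,\ell}=K\sum_{\ell'}b_{q-1,\ell'}$ for the two new ones. The sum of these constants grows by at most the factor $3K$.
\end{proof}

We shall use the theorem in the following dual form.

\begin{corollary}\label{cor:dual}
Let $T$ be a real $q$-form, and let $\theta,\omega,\lambda>0$. Assume the following.
\begin{enumerate}
\item[(i)] For every $s$, we have $|\E\ip{\nabla_sT}Y|\le\omega$ whenever $Y$ is a real matrix that is multilinear in the other arguments and satisfies $\norm Y_{L^2}\le1$ and $\norm Y_{L^4}\le\theta$.
\item[(ii)] For every leg $\ell$ and every unit vector $e\in\R^d$, we have $\E|e^\tp\nabla_\ell T|^2\le\lambda$.
\end{enumerate}
Then $\norm T\le K^q\bigl(\omega+\theta^{-2}\sqrt\lambda\bigr)$.
\end{corollary}

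\begin{proof}
Assume that $T\ne0$, and decompose $T/\norm T=\sum_\ell A^\ell$ by Theorem~\ref{thm:leaf}. Then
\[
 \norm T=\sum_\ell\E[TA^\ell]=\sum_\ell\E\ip{\nabla_\ell T}{\nabla_\ell A^\ell}.
\]
Write $\nabla_\ell A^\ell=2b_{q,\ell}\,\phi V$ with $\phi$ positive definite, $\norm\phi_4=1$ and $\norm V_{L^4}\le1$. The matrix $V$ is multilinear, and $\norm{\phi V}_{L^2}\le1$.

Let $\Pi$ be the spectral projection of $\phi$ for the eigenvalues larger than $\theta$. Its rank is at most $\theta^{-4}$. The real and imaginary parts of $(I-\Pi)\phi V$, transposed in the case of a right leg, are admissible in (i). Condition (ii) extends to complex unit vectors because $T$ is real. It gives
\[
 |\E\ip{\nabla_\ell T}{\Pi\phi V}|\le\norm{\Pi^\tp\nabla_\ell T}_{L^2}\le\theta^{-2}\sqrt\lambda .
\]
Summing over $\ell$ proves the claim.
\end{proof}

\subsection{Proof of the matrix Talagrand inequality}

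\begin{proof}[Proof of Theorem~\ref{thm:Tal}]
By adding dummy rows or columns, we may assume that $d_1=d_2=d$. We may also assume that $\kappa>0$, and we note that $\kappa\le1$. Let $v_q$ be the squared norm of the $q$-th Wiener-chaos component of $F$. Then
\[
 \sum_{q\ge1}qv_q=\E\norm{\nabla F}_2^2\le1 .
\]

Fix $q$ and write $X=q^{-1/2}(X_1+\cdots+X_q)$. Let $T$ be the orthogonal projection of $F(X)$ onto the $q$-forms. Its array of coefficients is $q^{-q/2}\E\nabla^qF$, with derivatives taken in the sense of distributions. Hence $\norm T^2=q^{-q}q!\,v_q\ge e^{-q}v_q$.

If $Y$ is multilinear in the arguments other than $X_s$, Gaussian integration by parts gives
\[
 \E\ip{\nabla_sT}Y=\E[F(X)\ip{X_s}Y]=q^{-1/2}\E\ip{\nabla F(X)}Y .
\]
By H\"older's inequality, (i) holds with $\omega=\theta$. The same identity shows that $\nabla_sT$ is an entrywise orthogonal projection of $q^{-1/2}\nabla F(X)$, so (ii) holds with $\lambda=\kappa$. Corollary~\ref{cor:dual} with $\theta=\kappa^{1/6}$ gives $v_q\le K^q\kappa^{1/3}$.

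Thus $\Var F(X)\le K^L\kappa^{1/3}+1/L$ for every integer $L\ge1$. For small $\kappa$, take $L=\lfloor c\log(1/\kappa)\rfloor$. Otherwise use $\Var F(X)\le1$.
\end{proof}

\section{Wiener-chaos analysis of increasing properties}\label{sec:chaos}

Fix an increasing property and an integer $m\ge2$. Regard $f=f_m$ as a function of $G_m$. It is invariant under left multiplication by $O(m)$, and so are its chaos components. In particular, the components of odd order vanish. Let $w_q$ be the squared norm of the component of order $2q$, and put
\[
 \sigma_m=\sqrt m\,(p_m-p_{m-1}).
\]
Then $\sum_{q\ge1}w_q=p_m(1-p_m)$. We bound the high and the low orders separately.

\subsection{The components of high order}

Let $h$ be an $O(m)$-invariant element of the chaos of order $2q$, with norm one. Expand $h$ in the orthonormal Hermite basis, and choose a basis element at random, with probability equal to its squared coefficient. Let $D_j$ be its total degree in the variables of row $j$. By invariance, the $D_j$ are even and exchangeable. Their sum is $2q$.

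\begin{lemma}[Row degrees]\label{lem:rows}
We have
\[
 \PP\{D_1>0\}\ge\tfrac17\min\{q/m,1\},\qquad\PP\Bigl\{\max_jD_j\ge4\Bigr\}\le\frac{3q^2}{2(m-1)} .
\]
\end{lemma}

\begin{proof}
Let $\partial_{ja}$ denote differentiation in the entry $(j,a)$, and let $\partial_{ja}^*$ be its adjoint with respect to Gaussian measure. Put $J_{jk}=\sum_a\partial_{ja}^*\partial_{ka}$. The operator $J_{jj}$ multiplies each basis element by its degree in row $j$. The commutation relations and the Cauchy--Schwarz inequality give
\[
 \norm{J_{12}h}^2=\sum_a\norm{\partial_{2a}h}^2+\sum_{a,b}\ip{\partial_{1b}\partial_{2a}h}{\partial_{1a}\partial_{2b}h}\le\E D_1+\E D_1D_2 ,
\]
and the same bound holds for $J_{21}$.

A rotation of the first two rows through $\pi/4$ fixes $h$ and conjugates $J_{11}-J_{22}$ into $J_{12}+J_{21}$. Therefore $\E(D_1-D_2)^2\le4\E D_1+4\E D_1D_2$. By exchangeability, this becomes
\[
 \E[D_1(D_1-2)]\le3\E D_1D_2\le\frac{12q^2}{m(m-1)} .
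\]
Since $D_1(D_1-2)\ge8\cdot\ind\{D_1\ge4\}$, a union bound gives the second claim. For the first, put $x=q/m$. Then $\E D_1=2x$ and $\E D_1^2\le24x^2+4x$, so $\PP\{D_1>0\}\ge x/(6x+1)$.
\end{proof}

\begin{proposition}[Tail of the chaos expansion]\label{prop:tail}
For every integer $1\le L\le m$,
\[
 \sum_{q\ge L}w_q\le\frac{28\,\sigma_m}{\sqrt L}.
\]
\end{proposition}

\begin{proof}
The function $f_{m-1}$ does not depend on the last row. By Lemma~\ref{lem:rows},
\[
 \frac17\sum_qw_q\min\{q/m,1\}\le\E\bigl(f-\E[f\mid G_{m-1}]\bigr)^2\le\E(f_m-f_{m-1})^2=p_m-p_{m-1}.
\]
Let $G'$ be an independent copy of $G_m$, and put
\[
 S(t)=\PP\{f(G_m)\ne f(G_m\cos t+G'\sin t)\}=2\sum_qw_q(1-\cos^{2q}t).
\]
Since $1-\cos^{2q}t\le\min\{qt^2,1\}$, we have $S(t)\le14(p_m-p_{m-1})$ for $0\le t\le m^{-1/2}$.

The process $t\mapsto G_m\cos t+G'\sin t$ is stationary. As observed in \cite{KKO}, a union bound therefore gives $S(kt)\le kS(t)$ for integers $k\ge1$. With $k=\lceil\sqrt{m/L}\rceil$, we obtain $S(L^{-1/2})\le28\sigma_m/\sqrt L$. Finally, $2(1-\cos^{2q}L^{-1/2})\ge2(1-e^{-1})>1$ for $q\ge L$.
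\end{proof}

\subsection{Changing the distribution of one row}

Monotonicity remains valid whatever the distribution of the added row. The next lemma turns this into a Schatten-type bound and an approximate positivity statement for influence matrices. In this subsection, $\oW=(W_n-nI)/\sqrt n$.

\begin{lemma}\label{lem:block}
Let $n\ge16$. Let $h$ and $h_-$ be measurable $[0,1]$-valued functions of $n$ and $n-1$ rows, respectively. Suppose that $h$ is $O(n)$-invariant and that $h_-(x_1,\ldots,x_{n-1})\le h(x_1,\ldots,x_n)$ everywhere. Put
\[
 \sigma=\sqrt n\,\bigl(\E h(G_n)-\E h_-(G_{n-1})\bigr),\qquad N=\E[h(G_n)\oW].
\]
Then $\norm N_2\le1$, and for every real matrix $Y$,
\begin{align}
 |\ip NY|&\le K(1+\sigma)\bigl(\norm Y_\op+n^{-1/4}\norm Y_2\bigr),\label{eq:nuclear}\\
 N&\succeq-K(1+\sigma)n^{-1/4}I .\label{eq:positive}
\end{align}
\end{lemma}

\begin{proof}
The first claim follows from $\Var\ip Y\oW\le2\norm Y_2^2$ and $\Var h\le1/4$.

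Let $\varphi$ be an even, square-integrable probability density with respect to the standard Gaussian measure on $\R^d$. Denote its second moment matrix by $I+Y$ and its chaos components by $\varphi_k$. Then $\varphi_2(x)=\frac12\ip Y{xx^\tp-I}$. Let $u$ be uniform on the unit sphere of $\R^n$. Monotonicity and invariance give
\[
 \E h_-\le\E[h\,\varphi(\xi_n)]=\E\bigl[h\,\E_u\varphi(G_n^\tp u)\bigr].
\]
We have
\[
 \E_u\varphi(G_n^\tp u)=1+\frac{\ip Y\oW}{2\sqrt n}+R,\qquad
 \E R^2=\sum_{k\ge2}\norm{\varphi_{2k}}^2\,\E\rho^{2k},
\]
where $\rho$ is the scalar product of two independent copies of $u$. Therefore
\begin{equation}\label{eq:tilt}
 -\ip NY\le2\sigma+2\sqrt{n\,\E R^2}.
\end{equation}
We use the bound $\E\rho^{2k}\le n^{-k}\E g^{2k}$, where $g$ is a standard Gaussian variable, and make two choices of $\varphi$.

\parhead{A change of covariance.}
Let $Y$ be symmetric, with $\norm Y_\op\le1/2$ and $y=\norm Y_2^2\le\sqrt n$. Take for $\varphi$ the density of the centered Gaussian law with covariance $I+Y$. A Gaussian integration gives
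\[
 \sum_{k\ge0}\norm{\varphi_{2k}}^2x^k=\det(I-xY^2)^{-1/2},\qquad0\le x\le1 .
\]
The first two derivatives of the logarithm of this function lie in $[0,y]$ and $[0,y^2]$, respectively. So the terms with $k\ge2$ sum to at most $x^2y^2e^{xy}$. Since $y/n\le1/4$,
\[
 \E R^2\le y^2n^{-2}\E\bigl[g^4e^{g^2/4}\bigr]\le K/n .
\]
Applying \eqref{eq:tilt} to $Y$ and $-Y$ gives $|\ip NY|\le K(1+\sigma)$. For a general $Y\ne0$, apply this to the symmetric part of $Y/(2\norm Y_\op+n^{-1/4}\norm Y_2)$. This proves \eqref{eq:nuclear}.

\parhead{A large shift.}
For a unit vector $v$, take $\varphi(x)=e^{-a^2/2}\cosh(a\ip xv)$ with $a^4=\sqrt n$. Then $Y=n^{1/4}vv^\tp$ and $\norm{\varphi_{2k}}^2=a^{4k}/(2k)!$. Hence
\[
 \E R^2\le\sum_{k\ge2}\frac1{k!}\Bigl(\frac{a^4}{2n}\Bigr)^k\le\frac Kn ,
\]
and \eqref{eq:tilt} gives \eqref{eq:positive}.
\end{proof}

We also need to pass between Wishart and Gaussian arguments.

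\begin{lemma}\label{lem:compare}
Let $Y$ be a real matrix that is multilinear in $k$ matrix arguments. Denote by $Y(X)$ its value at independent standard Gaussian matrices, and by $Y(\oW)$ its value at independent copies of $\oW$. Then
\[
 \norm{Y(\oW)}_{L^2}\le2^{k/2}\norm{Y(X)}_{L^2},\qquad
 \norm{Y(\oW)}_{L^4}\le K^k\bigl(\norm{Y(X)}_{L^4}+n^{-1/4}\norm{Y(X)}_{L^2}\bigr).
\]
\end{lemma}

\begin{proof}
The matrices $\oW$ and $\Gamma=(X+X^\tp)/\sqrt2$ are centered and have the same covariance. Moreover, $Y(\Gamma)$ is $2^{-k/2}$ times a sum of $2^k$ matrices distributed as $Y(X)$. This gives the first bound, and also $\norm{Y(\Gamma)}_{L^4}\le2^{k/2}\norm{Y(X)}_{L^4}$.

The fourth moment tensor of $\oW$ equals that of $\Gamma$ plus $1/n$ times the fourth cumulant tensor of $\xi_1\xi_1^\tp$. By Wick's formula, the latter two tensors are sums of $12$ and $48$ products of Kronecker symbols, respectively. None of these products pairs the two indices of the same matrix.

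Expand $\E\tr(YY^\tp YY^\tp)$ accordingly. The difference $\norm{Y(\oW)}_{L^4}^4-\norm{Y(\Gamma)}_{L^4}^4$ is a sum of at most $60^k$ terms. Each is a coefficient of size at most $1/n$ times a complete contraction of four copies of the array of $Y$, in which no copy is contracted with itself. By repeated use of the Cauchy--Schwarz inequality, such a contraction is at most $\norm{Y(X)}_{L^2}^4$ in absolute value.
\end{proof}

\subsection{The components of low order}

\begin{proposition}\label{prop:low}
Put $\eta=\kappa_m+m^{-1/8}$. If $q\ge1$ and $3q^2\le m-1$, then
\[
 w_q\le K^q(1+\sigma_m)\,\eta^{1/5}.
\]
\end{proposition}

\begin{proof}
Since $w_q\le1$, we may assume that $m\ge400$. Put $n=\lfloor m/q\rfloor$. Then $n\ge m/(2q)$, so $n\ge16$ and $n^{-1/4}\le K\eta$. Also $\eta\le2$. Choose $q$ disjoint blocks of $n$ rows, and let $\oW_1,\ldots,\oW_q$ be the corresponding copies of $\oW$. Define a real $q$-form by
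\[
 T(Y_1,\ldots,Y_q)=\E\Bigl[f\prod_{s=1}^q\ip{Y_s}{\oW_s}\Bigr].
\]

\parhead{Step 1: The form controls $w_q$.}
By exchangeability of the rows, the array of $T$ is $n^{q/2}\E[f\bigotimes_{j\le q}(\xi_j\xi_j^\tp-I)]$. Hence the component of $f$ that has degree two in each of $q$ prescribed rows, and degree zero in all others, has squared norm $(2n)^{-q}\norm T^2$. By Lemma~\ref{lem:rows}, these components carry at least half of $w_q$. Therefore
\begin{equation}\label{eq:wT}
 w_q\le2\binom mq(2n)^{-q}\norm T^2\le2e^q\norm T^2 .
\end{equation}

\parhead{Step 2: Condition (i).}
Fix $s$, and let $N^{(s)}$ be the conditional expectation of $f\oW_s$ given the rows in the other blocks. Let $Y$ be multilinear in the arguments other than $s$. Taking the scalar product of the arrays of $T$ and $\ip{X_s}Y$ gives
\begin{equation}\label{eq:pairing}
 \E\ip{\nabla_sT(X)}{Y(X)}=\E\ip{N^{(s)}}{Y(\oW)} .
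\end{equation}

For fixed values of the other blocks, Lemma~\ref{lem:block} applies to the conditional probability of $\{W_m\in\cP\}$, viewed as a function $h$ of block $s$. The function $h_-$ is the same conditional probability with the last row of this block omitted. The resulting matrix is $N^{(s)}$, and the parameter $\sigma$ is random, with
\[
 \E\sigma=\sqrt n\,(p_m-p_{m-1})\le\sigma_m .
\]
The geometric mean of \eqref{eq:nuclear} and the bound $|\ip{N^{(s)}}Y|\le\norm Y_2$ is
\[
 |\ip{N^{(s)}}Y|\le K\sqrt{1+\sigma}\,\Bigl(\norm Y_2\bigl(\norm Y_4+n^{-1/4}\norm Y_2\bigr)\Bigr)^{1/2}.
\]
We take expectations and use the Cauchy--Schwarz inequality and Lemma~\ref{lem:compare}. This shows that condition (i) of Corollary~\ref{cor:dual} holds with
\[
 \omega=K^q\sqrt{(1+\sigma_m)(\theta+\eta)} .
\]

\parhead{Step 3: Condition (ii).}
Let $e$ be a unit vector. Taking $Y=(\nabla_sT)ee^\tp$ in \eqref{eq:pairing} and using Lemma~\ref{lem:compare}, we find
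\[
 \E|(\nabla_sT)e|^2\le2^q\,\E|N^{(s)}e|^2 .
\]
The eigenvalues of $N^{(s)}$ lie in $[-1,1]$, so \eqref{eq:positive} implies
\[
 (N^{(s)})^2\preceq N^{(s)}+K(1+\sigma)n^{-1/4}I .
\]
Moreover, $\E N^{(s)}=\sqrt{n/m}\,N_m$. Since $\nabla_sT$ is symmetric, condition (ii) holds for both legs with $\lambda=K^q(1+\sigma_m)\eta$.

Corollary~\ref{cor:dual} with $\theta=\eta^{1/5}$ now gives $\norm T\le K^q\sqrt{1+\sigma_m}\,\eta^{1/10}$. Substitution into \eqref{eq:wT} completes the proof.
\end{proof}

\section{Proofs of the threshold theorems}\label{sec:proofs}

\subsection{The influence inequality}

\begin{proof}[Proof of Theorem~\ref{thm:KKL}]
The case $m=1$ follows from $p_0=0$. Let $m\ge2$, and put $v=p_m(1-p_m)$ and $\eta=\kappa_m+m^{-1/8}$. Since $\eta\le2(\kappa_m+1/m)^{1/8}$, it suffices to show that
\[
 \sigma_m\ge cv\sqrt{\log(2+1/\eta)} .
\]
If $\eta$ is bounded below by a universal constant, this is Proposition~\ref{prop:tail} with $L=1$. We therefore assume that $\eta$ is small and put $L=\lfloor c_0\log(1/\eta)\rfloor$, where $c_0$ is a small universal constant. Then $L\ge1$ and $3L^2\le m-1$.

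Suppose first that $v\ge2\eta^{1/10}$. For small $c_0$, Proposition~\ref{prop:low} gives
\[
 \sum_{1\le q<L}w_q\le(1+\sigma_m)\eta^{1/10}\le\frac v2+\frac{K\sigma_m}{\sqrt L}.
\]
Suppose next that $v<2\eta^{1/10}$. One of the indicators $f$ and $1-f$ has mean at most $2v$. By Gaussian hypercontractivity \cite[Chapter~5]{Jan}, the projection onto the chaoses of order at most $2L$ has norm at most $3^L$ as a map from $L^{4/3}$ to $L^2$. For $c_0$ so small that $9^L\le\eta^{-1/40}$, we obtain
\[
 \sum_{1\le q<L}w_q\le9^L(2v)^{3/2}\le4v\eta^{1/40}\le\frac v2 .
\]
In both cases, adding the bound of Proposition~\ref{prop:tail} gives $v\le v/2+K\sigma_m/\sqrt L$. This proves the theorem.
\end{proof}

\subsection{The variance of the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
The lower bound is the Cauchy--Schwarz inequality. For the upper bound, we show that $\kappa_m$ is small for most of the relevant values of $m$.

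\parhead{Step 1: Tail bounds.}
Write \eqref{eq:KKL} as $p_m-p_{m-1}\ge a_mp_m(1-p_m)$, with $c$ so small that $a_m\le1$. Put $t_m=\min\{p_m,1-p_m\}$. We have
\[
 p_{m-1}\le(1-a_m/2)p_m\quad(m<m_0),\qquad
 1-p_m\le\frac{1-p_{m-1}}{1+a_m/2}\quad(m>m_0).
\]
Consequently,
\begin{equation}\label{eq:tails}
 t_m\le\exp\Bigl(-\frac13\sum_ja_j\Bigr),\qquad
 \Var(M)\le\sum_m(2|m-m_0|+1)\,t_m ,
\end{equation}
where $j$ ranges over the integers strictly between $m$ and $m_0$. Since $a_j\ge c/\sqrt j$, we have $t_m\le K\exp(-c|\sqrt m-\sqrt{m_0}|)$, and hence $\Var(M)\le Km_0$.

We may therefore assume that $R=m_0/(1+\mu^2)$ exceeds a large universal constant. Note that $R\le m_0$. Let $\cW=\{m:|m-m_0|\le m_0^{3/5}\}$. The tail bound gives
\begin{equation}\label{eq:outside}
 \sum_{m\notin\cW}(1+|m-m_0|)\sqrt{t_m}\le K .
\end{equation}

\parhead{Step 2: The total influence of one direction.}
Since $M=\sum_{m\ge0}(1-f_m)$, exchangeability of the rows gives
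\[
 -\frac{\Cov(M,W_{m_0})}{\sqrt{m_0}}=\sum_{m\ge1}\frac{\min\{m,m_0\}}{\sqrt{mm_0}}\,N_m .
\]
The left-hand side has operator norm $\sqrt2\,\mu$. The coefficients on the right are at most one, and at least $1/2$ on $\cW$. Since $\norm{N_m}_2\le\sqrt{2t_m}$, the terms outside $\cW$ contribute at most $K$, by \eqref{eq:outside}.

For $m\in\cW$, inequality \eqref{eq:positive} with $h=f_m$ gives $N_m\succeq-K(1+\sigma_m)m_0^{-1/4}I$. Moreover, $\sum_{m\in\cW}(1+\sigma_m)\le Km_0^{3/5}$. Hence, for every unit vector $e$,
\begin{equation}\label{eq:total}
 \sum_{m\in\cW}|\ip e{N_me}|\le K\bigl(\mu+m_0^{7/20}\bigr)\le K\sqrt{m_0}\,R^{-1/7}.
\end{equation}

\parhead{Step 3: Counting the exceptional indices.}
Put $\eps=R^{-1/30}$, and call $m\in\cW$ \emph{exceptional} if $\kappa_m>\eps$. For $m,m'\in\cW$ we have $\E(f_m-f_{m'})^2=|p_m-p_{m'}|$. For every symmetric $Y\ne0$, the variables $\ip Y{W_m}$ and $\ip Y{W_{m'}}$ have correlation at least $1-Km_0^{-2/5}$. The Cauchy--Schwarz inequality therefore yields
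\[
 \norm{N_m-N_{m'}}_2\le\sqrt{2|p_m-p_{m'}|}+Km_0^{-1/5}.
\]
By grouping the values of $p_m$, we can divide $\cW$ into at most $K\eps^{-2}$ classes such that this distance is at most $\eps/2$ within each class.

If a class contains an exceptional index, there is one unit vector $e$ with $|\ip e{N_me}|\ge\eps/2$ for all $m$ in the class. By \eqref{eq:total}, the class then has at most $K\eps^{-1}\sqrt{m_0}\,R^{-1/7}$ elements. So the number $b$ of exceptional indices satisfies
\[
 b\le K\eps^{-3}\sqrt{m_0}\,R^{-1/7}=K\sqrt{m_0}\,R^{-3/70}.
\]

\parhead{Step 4: Conclusion.}
Every other index $j\in\cW$ satisfies $a_j\ge c\sqrt{(\log R)/m_0}$. By \eqref{eq:tails},
\[
 t_m\le\exp\Bigl(-c\sqrt{(\log R)/m_0}\,\bigl(|m-m_0|-1-b\bigr)_+\Bigr),\qquad m\in\cW .
\]
Summing and using \eqref{eq:outside}, we obtain $\Var(M)\le K(1+b^2+m_0/\log R)\le Km_0/\log R$.
\end{proof}

\subsection{Symmetry and optimality}

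\begin{proof}[Proof of Corollary~\ref{cor:sym}]
The symmetric matrix $\Sigma=\Cov(M,W_{m_0})$ commutes with the group. Its eigenspaces are therefore invariant, and each eigenvalue has multiplicity at least $r$. Using $\Var\ip Y{W_{m_0}}\le2m_0\norm Y_2^2$, we obtain
\[
 2m_0\mu^2r=r\norm\Sigma_\op^2\le\norm\Sigma_2^2\le2m_0\Var(M)\le Km_0^2 .
\]
Thus $m_0/(1+\mu^2)\ge c\min\{m_0,r\}$, and Theorem~\ref{thm:var} applies. For a subspace property with an irreducible group, $m_0\le d=r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Consider the subspace property
\[
 \max_{i\le r}|P_Ee_i|^2\ge u ,
\]
where $e_1,\ldots,e_d$ is the standard basis. It is invariant under signed permutations of the first $r$ coordinates and under orthogonal transformations of the others. So the assumption of Corollary~\ref{cor:sym} holds.

The variable $B_m=|P_{E_m}e_1|^2$ has the beta distribution with parameters $m/2$ and $(d-m)/2$. Put $\lambda_m=r\,\PP\{B_m\ge u\}$, and choose $u$ so that $\lambda_{d/2}=1/4$. A union bound gives $p_m\le\lambda_m$.

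\parhead{A lower bound at $m=d/2$.}
The unit vector in the direction of $P_{E_m}e_1$ is $\sqrt{B_m}\,e_1+\sqrt{1-B_m}\,v$, where $v$ is uniform on the unit sphere of $e_1^\perp$ and independent of $B_m$. Its orthogonal complement in $E_m$ is a uniform $(m-1)$-dimensional subspace of $\{e_1,v\}^\perp$. Hence
\[
 |P_{E_m}e_2|^2=(1-B_m)v_2^2+(1-v_2^2)B',
\]
with a beta variable $B'$ that is independent of $(B_m,v)$. This expression is decreasing in $B_m$. So the $r$ events in the definition of the property are pairwise negatively correlated, and Bonferroni's inequality gives $p_{d/2}\ge1/4-1/32=7/32$.

\parhead{The growth of $\lambda_m$.}
Let $d/2\le m\le d/2+\sqrt d$. The density of $B_{m+1}$ with respect to the law of $B_m$ is $\gamma_m\sqrt{x/(1-x)}$. Here $\gamma_m\le1$ by Jensen's inequality, because $\E\log(B_m/(1-B_m))\ge0$. With $\zeta=(\sqrt{B_m/(1-B_m)}-1)_+$, we therefore have
\[
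 \lambda_{m+1}\le\lambda_m+r\,\E\bigl[\zeta\,\ind\{B_m\ge u\}\bigr].
\]
The first two moments of $B_m/(1-B_m)$ give $\E\zeta^2\le K/d$. By the standard bound $\PP\{B_m>m/d+t\}\le Ke^{-cdt^2}$, there is a number $\eps=K\sqrt{(\log r)/d}$ with $\PP\{B_m>1/2+\eps\}\le r^{-2}$. On the complementary event, $\zeta\le3\eps$ when $d$ is large. The Cauchy--Schwarz inequality now yields
\[
 \lambda_{m+1}\le(1+3\eps)\lambda_m+K/\sqrt d .
\]
It follows that $p_m\le\lambda_m\le2/5$ for $d/2\le m\le d/2+c\sqrt{d/\log r}$. Together with $p_{d/2}\ge7/32$, this gives $m_0\ge d/2$ and $\Var(M)\ge cd/\log r$.
\end{proof}

\section*{Statement on the use of artificial intelligence}

The results and the text of this paper were produced by an AI model. They have not been checked by a human referee.

\end{document}
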